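\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hb}{\hbar}
\newcommand{\kl}{\lambda}
\newcommand{\hp}{\hat p}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Quantum hyperplane sections and difference equations]
{A Difference Equation Proof Of The Quantum Hyperplane Section
Theorem For Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
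We give a short proof of Kim's quantum hyperplane section theorem for
nonnegative complete intersections in $G/P$. One localization on a graph
space shows that the twisted correlator satisfies first order difference
equations in the parameters which scale the line bundles. These equations
and the top coefficient in the parameters determine the correlator up to
a mirror transformation. No torus action on the target is used.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

The Lefschetz hyperplane theorem compares the cohomology of a projective
manifold with that of a hyperplane section. Its quantum version compares
their rational curves. One multiplies each term of a generating function
of the ambient manifold by an explicit product, and the result is the
generating function of the section, written in other coordinates. For
projective spaces and toric manifolds this is Givental's mirror theorem
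\cite{GE,GT}. Kim \cite{Kim} gave a formulation which does not mention a
mirror manifold and proved it for all homogeneous spaces $G/P$.
The purpose of this paper is to derive Kim's theorem from a difference
equation.

\bigskip

Let $X=G/P$, with $G$ a complex semi-simple group and $P$ a parabolic
subgroup. Let $p_1,\dots,p_k$ be the $\ZZ_+$-basis of the nef cone of $X$
and let $\Lambda\cong\ZZ_+^k$ be the semigroup of effective curve classes.
Let $V=L_1\oplus\dots\oplus L_l$ be a convex sum of line bundles, so that
each $L_j$ has nonnegative degree on all rational curves. Put
$v_j=c_1(L_j)$.

For $0\ne\beta\in\Lambda$, the space $\overline M_{0,1}(X,\beta)$ of stable
maps $(C,x,f)$ carries the evaluation map $\ev$, the cotangent line class
$\psi$, and the bundle $V_\beta$ with fiber $H^0(C,f^*V)$. Writing $e$ for
the Euler class, set
\[
G^X_\beta=\ev_*\frac1{\hb(\hb-\psi)},\qquad
G^V_\beta=\ev_*\frac{e(V_\beta)}{\hb(\hb-\psi)},
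\]
together with $G^X_0=1$ and $G^V_0=e(V)$. The two series to be compared are
\[
S^V=\sum_{\beta\in\Lambda}q^\beta G^V_\beta,\qquad
\Phi^V=\sum_{\beta\in\Lambda}q^\beta G^X_\beta
\prod_{j=1}^l\prod_{m=0}^{\la v_j,\beta\ra}(v_j+m\hb),
\]
where $q^\beta=\prod_iq_i^{\la p_i,\beta\ra}$.

Both series contain the factor $e(V)$ in a natural way. Define $\bar S$ like
$S^V$, but with constant term $1$ and with $V_\beta$ replaced by the kernel
of the surjection $V_\beta\to\ev^*V$. Define $\bar\Phi$ like $\Phi^V$, but
without the factors with $m=0$. Then $S^V=e(V)\bar S$ and
$\Phi^V=e(V)\bar\Phi$. Put $q_i=e^{t_i}$, and let
\[
J^V,\ I^V,\ \bar J,\ \bar I\quad\text{be}\quad
e^{(t_0+\sum_ip_it_i)/\hb}\quad\text{times}\quad
S^V,\ \Phi^V,\ \bar S,\ \bar\Phi,
\]
respectively. The variables $q_i$ are graded by
$c_1(TX)-c_1(V)=\sum_i(\deg q_i)\,p_i$.

\begin{theorem}[Kim]\label{main}
Suppose that $\deg q_i\ge0$ for every $i$. There is exactly one collection
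of homogeneous series $f_{-1},f_0,\dots,f_k\in\QQ[[q]]$ without constant
terms, with $\deg f_{-1}=1$ and $\deg f_0=\dots=\deg f_k=0$, such that
\[
\bar I(t_0,t_1,\dots,t_k)=\bar J(t_0+f_0\hb+f_{-1},\,t_1+f_1,\dots,t_k+f_k).
\]
The same change of variables carries $J^V$ to $I^V$.
\end{theorem}

{\it Remarks:}
1. This is Theorem 1 of \cite{Kim}. The series $\bar J$ and $\bar I$ are the
ones used in the body of that paper (\S\S2.3.1, 5.3 and 6.1), and its
uniqueness statement is proved for them. We will see that $J^V$ and $I^V$
alone also determine the $f$'s when $e(V),e(V)p_1,\dots,e(V)p_k$ are linearly
independent. Some such condition is needed: for $\cO(2)$ on $\PP^1$ the
series $J^V=2p_1e^{t_0/\hb}$ does not depend on $t_1$.

2. Kim follows Givental. He localizes with respect to a maximal torus of $G$
to obtain recursion relations, and proves a polynomiality property by the
``double construction'' on graph spaces, using Givental's morphism to a
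space of polynomial maps. Both properties are verified for $S^V$ and again
for $\Phi^V$. A uniqueness lemma then compares the two series. Our proof
keeps the double construction and the plan of ending with a uniqueness
lemma; both are due to Givental.

3. Several other proofs are known, some for more general targets.
Lian, Liu and Yau \cite{LLY} also use torus actions on the target.
Bertram \cite{Be} and Lee \cite{Lee} avoid them, and instead decompose the
Euler class along boundary strata by MacPherson's graph construction.
Gathmann \cite{Ga} treats hypersurfaces by his theory of relative invariants.
Coates and Givental \cite{CG} remove the hypothesis on $\deg q_i$ by means of
their quantum Riemann--Roch theorem and the Lagrangian cone.
Ciocan-Fontaine and Kim \cite{CK} obtain mirror maps from quasimap
wall-crossing. None of these tools is used below, nor are the WDVV, string,
dilaton and divisor equations. Our only geometric step is one application
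of the localization formula, and it concerns $S^V$ alone.

4. The work closest to ours is Iritani's proof of the toric mirror theorem
by shift operators \cite{Ir}, which extends \cite{GI}. Shift operators
refine Seidel's construction \cite{Se} and come from \cite{OP,BMO,MO}.
Lemmas \ref{double} and \ref{difference} are a version of their intertwining
property \cite[Theorem 3.14]{Ir} for the action which scales one $L_j$; we
prove them directly. The idea of characterizing a hypergeometric series by
shift equations is taken from \cite{Ir}. That the twisted theory approaches
the untwisted one as the scaling parameters go to infinity is familiar from
\cite{CG}. The step which we have not found in the literature is
Lemma \ref{unique}. It uses this limit as the initial condition for the shift
equations, and so requires no information about fixed points in $X$.

\smallskip

{\it Notation:}
Cohomology has rational coefficients and is graded by complex degree.
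Thus the classes of degree at most $1$ on $X$ have the basis
$1,p_1,\dots,p_k$. We take one variable $\kl_j$ for each $L_j$, set
$\deg\kl_j=\deg\hb=1$, and work with the rings
\[
\cH=H^*(X)[\kl_1,\dots,\kl_l,\hb,\hb^{-1}][[q]]\ \supset\
\cA=\QQ[\kl_1,\dots,\kl_l,\hb][[q]].
\]
The coefficient of $q^\beta$ in $Z$ is denoted by $Z_\beta$. We call $Z$
{\it polynomial} if it contains no negative power of $\hb$, and write
$Z=O(\hb^{-r})$ if it contains only powers $\hb^{-s}$ with $s\ge r$.
Total degree in $\kl=(\kl_1,\dots,\kl_l)$ is denoted by $\deg_\kl$, with
$\deg_\kl0=-\infty$. We put
\[
N_\beta=\sum_j\la v_j,\beta\ra,\qquad
\kl^\beta=\prod_j\kl_j^{\la v_j,\beta\ra},
\]
and write $\gamma<\beta$ if $0\ne\beta-\gamma\in\Lambda$. For a bundle $W$ of
rank $r$ let $e_y(W)=\sum_sc_s(W)\,y^{r-s}$. The hypothesis $\deg q_i\ge0$ is
in force throughout.

\smallskip

{\it Structure of the paper:}
Section 2 lists the standard facts which we use and inserts the parameters
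$\kl$ into $\bar S$. Section 3 derives the difference equations. Section 4
shows that they survive mirror transformations and proves the uniqueness
lemma. Section 5 checks the equations for the hypergeometric side and
completes the proof.

\section{Givental's correlator}

\subsection{The moduli spaces of stable maps}
We use three standard facts.

\smallskip

(F1) For a projective homogeneous space $Y$, the stack
$\overline M_{0,n}(Y,\beta)$ is a smooth compact orbifold of dimension
$\dim Y+\la c_1(TY),\beta\ra+n-3$. Each evaluation map is a submersion, by
homogeneity. Moreover $\la c_1(TY),\beta\ra\ge2$ for every nonzero effective
class $\beta$. See \cite{FP,BM}.

\smallskip

(F2) Let $C$ be a nodal curve of genus $0$, let $x$ be a smooth point, and
let $\cL$ be a line bundle of nonnegative degree on each component. Then
$H^1(C,\cL(-x))=0$ and $\dim H^0(C,\cL(-x))=\deg\cL$. Indeed, adding the
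components one at a time, starting from the one through $x$, filters
$\cL(-x)$ with quotients $\cO_{\PP^1}(m)$, $m\ge-1$. In families the spaces
$H^0(C,\cL(-x))$ therefore form a vector bundle.

\smallskip

(F3) {\it Localization} \cite{AB,GP}. Let $\CC^\times$ act on one of the
orbifolds $M$ in (F1), let $H^*_{\CC^\times}(pt)=\QQ[\hb]$, and let
$\varphi:M\to X$ be an invariant morphism. For
$\omega\in H^*_{\CC^\times}(M)$, the class $\varphi_*\omega\in H^*(X)[\hb]$ equals
\[
\sum_F(\varphi|_F)_*\frac{\omega|_F}{e(N_{F/M})},
\]
the sum being over the components $F$ of the fixed locus.

\subsection{The correlator with parameters}
Write $M_{n,\beta}=\overline M_{0,n}(X,\beta)$, with evaluation maps $\ev_i$
and cotangent line classes $\psi_i$. For a nef line bundle $L$ on $X$, let
$K_\beta(L)$ be the bundle on $M_{n,\beta}$ with fiber $H^0(C,f^*L(-x_1))$.
It has rank $\la c_1(L),\beta\ra$ by (F2). Put
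\[
E_\beta=\prod_je_{\kl_j}(K_\beta(L_j)),\qquad
A_\beta=\frac1{\hb(\hb-\psi_1)},\qquad
B_\beta=\frac1{-\hb-\psi_2},
\]
where $A_\beta$ lives on $M_{1,\beta}$ and $B_\beta$ on $M_{2,\beta}$. For
$\beta=0$ we agree that $M_{1,0}=M_{2,0}=X$, $\ev_i=\mathrm{id}$, $K_0(L)=0$,
and $E_0=A_0=B_0=1$. Define a series $S\in\cH$ and an $\cA$-linear operator
$U$ on $\cH$ by
\[
S=\sum_\beta q^\beta(\ev_1)_*(A_\beta E_\beta),\qquad
U(a)=\sum_\beta q^\beta(\ev_1)_*(B_\beta E_\beta\,\ev_2^*a).
\]
The following properties are immediate from the definitions.
\begin{itemize}
\item $S|_{\kl=0}=\bar S$ and $S=1+O(\hb^{-2})$.
\item $U$ is the identity modulo $q$, hence injective, and $U-\mathrm{id}$
involves only negative powers of $\hb$.
\item $S$ is homogeneous of degree $0$ and $U$ preserves degrees. This
follows from the dimension formula in (F1), since $\deg E_\beta=N_\beta$ and
$\deg q^\beta=\la c_1(TX),\beta\ra-N_\beta$.
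\item $\deg_\kl(S_\beta-\kl^\beta G^X_\beta)<N_\beta$, because the top term
of $E_\beta$ in $\kl$ is $\kl^\beta$.
\end{itemize}

\subsection{The idea of the proof of Theorem \ref{main}}
Let $T_j$ be the substitution $\kl_j\mapsto\kl_j+\hb$, and consider the
operators
\[
\sigma_j=(v_j+\kl_j+\hb)\,T_j,\qquad
\hp_i=p_i+\hb\,q_i\frac{\partial}{\partial q_i}
\]
on $\cH$. The operator $\hp_i$ multiplies $Z_\beta$ by
$p_i+\la p_i,\beta\ra\hb$. The product $\prod_{m=1}^d(v_j+\kl_j+m\hb)$ is an
eigenvector of $\sigma_j$, with eigenvalue $v_j+\kl_j+(d+1)\hb$. So on the
hypergeometric side $\sigma_j$ acts as a first order differential operator.
We show that the same is true for $S$, with unknown coefficients. Such
equations determine a series from its top coefficients in $\kl$ and its
terms of order $\hb^0$ and $\hb^{-1}$. The former agree for our two series,
and a mirror transformation makes the latter agree.

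\section{The double construction}

\begin{lemma}[Double Construction Lemma]\label{double}
The series $U(S)$, $U(\hp_iS)$ and $U(\sigma_jS)$ are polynomial.
\end{lemma}

Each of them will turn out to be an equivariant pushforward from graph
spaces.

\subsection{The graph space}
Let $\CC^\times$ act on $\PP^1$, with fixed points $0$ and $\infty$, so that
the character $\chi=T_0\PP^1$ has Chern class $\hb$. It acts on
\[
\Gamma_\beta=\overline M_{0,1}(X\times\PP^1,(\beta,1)),
\]
whose points we write as $(C,x,f,g)$ with $f:C\to X$ and $g:C\to\PP^1$. The
map $\varphi:\Gamma_\beta\to X$ given by $f(x)$ is invariant. Let $\eta$ be
the pullback of the equivariant class of $\infty\in\PP^1$ by the map $g(x)$.
On a fixed component, $\eta$ restricts to $0$ if $g(x)=0$ and to $-\hb$ if
$g(x)=\infty$.

We recall the fixed components of the second kind (compare \cite{GE}). The
curve has the form $C=C_0\cup\Sigma\cup C_\infty$. Here $g$ identifies $\Sigma$
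with $\PP^1$, the map $f$ is constant on $\Sigma$, and $C_0$, $C_\infty$ are
trees attached at $0$, $\infty$. If the trees have degrees $\alpha$ and
$\gamma$, with $\alpha+\gamma=\beta$, we obtain the fixed locus
\[
F_{\alpha,\gamma}=M_{1,\alpha}\times_XM_{2,\gamma}.
\]
The first marked point of $C_\infty$ is $x$ and the second is the node, so
the fiber product is taken over $\ev_1$ and $\ev_2$, and
$\varphi=\ev_1\circ\pr_2$. When $\alpha=0$ the tree $C_0$ is absent. When
$\gamma=0$ the tree $C_\infty$ is absent and $x=\infty\in\Sigma$.

The action is trivial on the trees and on $H^0(C,f^*TX)$. The normal
directions therefore come from sliding the special points of $\Sigma$ along
$\PP^1$, with weights $\hb$ and $-\hb$, and from smoothing the nodes on
$\Sigma$, with weights $\hb-\psi_1$ and $-\hb-\psi_2$. The weights $\hb$ and
$\hb-\psi_1$ are missing if $\alpha=0$, and $-\hb-\psi_2$ is missing if
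$\gamma=0$. In all cases
\begin{equation}\label{normal}
\frac{\eta|_{F_{\alpha,\gamma}}}{e(N_{F_{\alpha,\gamma}/\Gamma_\beta})}
=\pr_1^*A_\alpha\cdot\pr_2^*B_\gamma .
\end{equation}

\subsection{The universal classes}
Let $\cO([0])$ be the line bundle of the divisor $0\in\PP^1$ with its natural
action. Its fiber is $\chi$ at $0$ and is the trivial character at $\infty$.
For a nef line bundle $L$ on $X$ and $\epsilon\in\{0,1\}$, (F2) provides an
equivariant bundle $W^\epsilon(L)$ on $\Gamma_\beta$ with fiber
\[
H^0\big(C,\ f^*L\otimes g^*\cO(\epsilon[0])\otimes\cO(-x)\big).
\]
Over $F_{\alpha,\gamma}$, filter this space by the sections which vanish on
$C_\infty$ and the sections which vanish on $C_\infty\cup\Sigma$. By the
vanishing of $H^1$ in (F2), the graded pieces are
\[
K_\gamma(L),\qquad
L_{f(\Sigma)}\otimes H^0\big(\PP^1,\cO(\epsilon[0]-[\infty])\big),\qquad
K_\alpha(L)\otimes\chi^\epsilon .
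\]
The middle piece is zero for $\epsilon=0$. For $\epsilon=1$, evaluation at $0$
identifies it with $L_{f(\Sigma)}\otimes\chi$. Write $v=c_1(L)$, pulled back by
$\ev_1\circ\pr_1$. On $F_{\alpha,\gamma}$ we get
\begin{equation}\label{restrict}
\begin{aligned}
e_y(W^0(L))&=e_y(K_\alpha(L))\;e_y(K_\gamma(L)),\\
e_y(W^1(L))&=(v+y+\hb)\;e_{y+\hb}(K_\alpha(L))\;e_y(K_\gamma(L)).
\end{aligned}
\end{equation}
Take for $L$ the line bundle with $c_1(L)=p_i$, and put
$P_i=c_1(W^1(L))-c_1(W^0(L))-\hb$. Since $K_\alpha(L)$ has rank
$\la p_i,\alpha\ra$, the same filtration gives
\begin{equation}\label{P}
P_i|_{F_{\alpha,\gamma}}=p_i+\la p_i,\alpha\ra\hb .
\end{equation}

\subsection{Proof of Lemma \ref{double}}
Suppose that classes $\omega_\beta\in H^*_{\CC^\times}(\Gamma_\beta)[\kl]$
restrict on every $F_{\alpha,\gamma}$ to $\pr_1^*\xi_\alpha\cdot\pr_2^*E_\gamma$,
for certain classes $\xi_\alpha$ on $M_{1,\alpha}$. Since $\ev_1$ is a
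submersion, $(\pr_2)_*\pr_1^*=\ev_2^*(\ev_1)_*$. Hence (F3) and
\eqref{normal} give
\begin{equation}\label{loc}
\sum_\beta q^\beta\varphi_*(\eta\,\omega_\beta)
=U\Big(\sum_\alpha q^\alpha(\ev_1)_*(A_\alpha\xi_\alpha)\Big).
\end{equation}
The left side is polynomial. By \eqref{restrict} and \eqref{P} we have the
following three choices:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\omega_\beta&\xi_\alpha\\ \hline
\prod_me_{\kl_m}(W^0(L_m))&E_\alpha\\
P_i\prod_me_{\kl_m}(W^0(L_m))&(p_i+\la p_i,\alpha\ra\hb)\,E_\alpha\\
e_{\kl_j}(W^1(L_j))\prod_{m\ne j}e_{\kl_m}(W^0(L_m))&(v_j+\kl_j+\hb)\,T_jE_\alpha
\end{array}
\]
For these, the right side of \eqref{loc} is $U(S)$, $U(\hp_iS)$ and
$U(\sigma_jS)$, respectively. \qed

\subsection{The difference equations}
For $Z\in\cH$ let $\cM(Z)$ be the $\cA$-module generated by
$Z,\hp_1Z,\dots,\hp_kZ$.

\begin{lemma}[Difference Equation Lemma]\label{difference}
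$\sigma_jS\in\cM(S)$ for every $j$.
\end{lemma}

\begin{proof}
We have $U(S)=1+O(\hb^{-1})$ and $U(\hp_iS)=p_i+O(\hb^{-1})$. Both are
polynomial by Lemma \ref{double}, so $U(S)=1$ and $U(\hp_iS)=p_i$.
The series $U(\sigma_jS)$ is polynomial and homogeneous of degree $1$. As
$q$, $\kl$ and $\hb$ have nonnegative degrees, it involves only cohomology
classes of degree at most $1$. Thus for some $a_i,b\in\cA$,
\[
U(\sigma_jS)=\sum_ia_ip_i+b=U\Big(\sum_ia_i\hp_iS+bS\Big).
\]
Since $U$ is injective, the lemma follows.
\end{proof}

\section{The class $\cP$ and mirror transformations}

\subsection{The class $\cP$}
Let $\cP$ be the set of all $Z\in\cH$ such that
\begin{description}
\item[a)] $\deg_\kl(Z_\beta-\kl^\beta G^X_\beta)<N_\beta$ for all $\beta$
(in particular $Z_0=1$), and
\item[b)] $\sigma_jZ\in\cM(Z)$ for all $j$.
\end{description}
Sections 2 and 3 show that $S\in\cP$.

A {\it mirror transformation} is an operator on $\cH$ of the form
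\[
\tau Z=\exp\Big(f_0+\frac{f_{-1}+\sum_{i=1}^kf_ip_i}{\hb}\Big)\,
Z(q_1e^{f_1},\dots,q_ke^{f_k}).
\]
Here $f_0,\dots,f_k\in\QQ[[q]]$ are homogeneous of degree $0$, the series
$f_{-1}\in\QQ[\kl][[q]]$ is homogeneous of degree $1$, and all of them vanish
at $q=0$. After multiplication by $e^{(t_0+\sum p_it_i)/\hb}$, the operator
$\tau$ becomes the substitution $t_0\mapsto t_0+f_0\hb+f_{-1}$,
$t_i\mapsto t_i+f_i$.

\begin{lemma}[Invariance Lemma]\label{invariance}
If $Z\in\cP$, then $\tau Z\in\cP$.
\end{lemma}

\begin{proof}
a) The series $Y\in\cH$ with $\deg_\kl Y_\beta\le N_\beta$ for all $\beta$ form
a ring $\cB$, which contains $Z$. Those with $\deg_\kl Y_\beta<N_\beta$ for all
$\beta$ form an ideal $\cI$ of $\cB$. For $\beta\ne0$, the coefficient of
$q^\beta$ in any of $f_{-1},\dots,f_k$ has degree in $\kl$ at most
\[
1-\deg q^\beta=N_\beta+1-\la c_1(TX),\beta\ra<N_\beta,
\]
by (F1). So all the $f$'s lie in $\cI$, and $\tau Z\equiv Z$ modulo $\cI$.

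b) The series $f_{-1}$ is affine in $\kl$, and $f_0,\dots,f_k$ do not depend on
$\kl$. Hence
\[
\sigma_j\tau Z=e^{\partial f_{-1}/\partial\kl_j}\,\tau\sigma_jZ
\ \in\ \cA\cdot\tau\cM(Z).
\]
It remains to see that $\tau\cM(Z)\subset\cM(\tau Z)$. With
$\partial_i=q_i\,\partial/\partial q_i$, the chain rule gives
\[
\hp_i\tau Z=\sum_{m=1}^k(\delta_{im}+\partial_if_m)\,\tau\hp_mZ
+(\hb\,\partial_if_0+\partial_if_{-1})\,\tau Z .
\]
The matrix $(\delta_{im}+\partial_if_m)$ is invertible over $\QQ[[q]]$, so
$\tau\hp_mZ\in\cM(\tau Z)$ for each $m$. The inclusion follows, because
$\tau(aY)=a(qe^f)\,\tau Y$ for $a\in\cA$ and $Y\in\cH$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}[Uniqueness Lemma]\label{unique}
If $Z,Z'\in\cP$ and $Z-Z'=O(\hb^{-2})$, then $Z=Z'$.
\end{lemma}

\begin{proof}
Suppose not, and choose a minimal $\beta$ with $D:=Z_\beta-Z'_\beta\ne0$.
By a), we have $\beta\ne0$ and $n:=\deg_\kl D<N_\beta$.

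Fix $j$ and use b) to write
\[
\sigma_jZ=\sum_ia_i\hp_iZ+bZ,\qquad \sigma_jZ'=\sum_ia'_i\hp_iZ'+b'Z'.
\]
Since $Z_0=1$, the coefficient of $q^\gamma$ in the first equation expresses
$\sum_ia_{i,\gamma}p_i+b_\gamma$ in terms of the $Z_\delta$ with
$\delta\le\gamma$ and the $a_{i,\delta},b_\delta$ with $\delta<\gamma$. The
second equation does the same, by the same formula. As $1,p_1,\dots,p_k$ are
linearly independent, induction gives $a_{i,\gamma}=a'_{i,\gamma}$ and
$b_\gamma=b'_\gamma$ for all $\gamma<\beta$. For $\gamma=0$ the formula is
$\sum_ia_{i,0}p_i+b_0=v_j+\kl_j+\hb$. Therefore $\sum_ia_{i,0}\hp_i+b_0$
multiplies the coefficient of $q^\beta$ by $v_j+\kl_j+\hb+\la v_j,\beta\ra\hb$.
Subtracting the two equations in degree $\beta$, we find
\[
(v_j+\kl_j+\hb)(T_jD-D)-\la v_j,\beta\ra\hb D
=\sum_i(a_{i,\beta}-a'_{i,\beta})p_i+b_\beta-b'_\beta .
\]
The right side is polynomial. Summing over $j$ shows that
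\begin{equation}\label{key}
\sum_j(v_j+\kl_j+\hb)(T_jD-D)-N_\beta\hb D\quad\text{is polynomial.}
\end{equation}

Let $D^{\rm top}\ne0$ be the part of $D$ of degree $n$ in $\kl$. Then $T_jD-D$
equals $\hb\,\partial D^{\rm top}/\partial\kl_j$ plus terms of degree less
than $n-1$ in $\kl$. By Euler's identity, the part of \eqref{key} of degree
$n$ in $\kl$ is
\[
\hb\sum_j\kl_j\frac{\partial D^{\rm top}}{\partial\kl_j}-N_\beta\hb D^{\rm top}
=(n-N_\beta)\,\hb D^{\rm top}.
\]
This is nonzero because $n<N_\beta$, and it is $O(\hb^{-1})$ because
$D=O(\hb^{-2})$. So it is not polynomial, a contradiction.
\end{proof}

\section{The modified B series}

\subsection{The hypergeometric factors}
Define
\[
\Phi=\sum_\beta q^\beta G^X_\beta\prod_j\prod_{m=1}^{\la v_j,\beta\ra}(v_j+\kl_j+m\hb).
\]
This series is homogeneous of degree $0$, and $\Phi|_{\kl=0}=\bar\Phi$.

\begin{lemma}\label{B}
$\Phi\in\cP$.
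\end{lemma}

\begin{proof}
Condition a) is clear. Since $G^X_\beta$ does not depend on $\kl$,
\[
\sigma_j\Phi_\beta=\big(v_j+\kl_j+(\la v_j,\beta\ra+1)\hb\big)\Phi_\beta .
\]
If $v_j=\sum_iv_{ji}p_i$, this says that
$\sigma_j\Phi=(\sum_iv_{ji}\hp_i+\kl_j+\hb)\Phi$, which is b).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The coefficient of $\hb^{-r}$ in $\Phi$ is homogeneous of degree $r$, and $q$
and $\kl$ have nonnegative degrees. Together with $\Phi_0=1$, this shows that
\begin{equation}\label{expand}
\Phi=e^{f_0}\Big(1+\frac{f_{-1}+\sum_{i=1}^kf_ip_i}{\hb}\Big)+O(\hb^{-2})
\end{equation}
for series $f_{-1},\dots,f_k$ as in the definition of a mirror
transformation. Let $\tau$ be the transformation which they define. Since
$S=1+O(\hb^{-2})$, the series $\tau S$ also has the expansion \eqref{expand}.
It lies in $\cP$ by Lemmas \ref{difference} and \ref{invariance}, and so does
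$\Phi$ by Lemma \ref{B}. Lemma \ref{unique} now gives
\[
\tau S=\Phi .
\]
Setting $\kl=0$ and multiplying by $e^{(t_0+\sum p_it_i)/\hb}$ yields the
identity between $\bar I$ and $\bar J$. Multiplying further by $e(V)$ yields
the identity between $I^V$ and $J^V$.

Conversely, any change of variables as in the theorem forces the expansion
\eqref{expand} for $\bar\Phi$, because $\bar S=1+O(\hb^{-2})$. This expansion
determines $f_{-1},\dots,f_k$, since $1,p_1,\dots,p_k$ are linearly
independent. The same argument applies to $J^V$ and $I^V$ whenever
$e(V),e(V)p_1,\dots,e(V)p_k$ are linearly independent. \qed

\bigskip

{\it Example:}
Let $X=\PP^1$ and $V=\cO(1)$, and drop the indices from $p,q,\kl,\sigma$. Then
$M_{1,1}=\PP^1$, $\psi=-2p$ and $E_1=\kl-p$, so that
\[
S_1=\frac{\kl-p}{\hb(\hb+2p)},\qquad
\Phi_1=\frac{p+\kl+\hb}{\hb(\hb+2p)}=S_1+\frac1\hb .
\]
Since $\deg q=1$, the theorem says that $\Phi=e^{q/\hb}S$. The equation of
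Lemma \ref{difference} is $\sigma S=(\hp+\kl+\hb+q)S$.

\smallskip

{\it Remark:}
On the way to Theorem \ref{main}, Kim proves a version which is equivariant
for a torus $T$ acting on $X$ and the $L_j$. We do not need it, but the
argument above gives it as well. One chooses equivariant lifts of the $p_i$,
takes $\cH=H^*_T(X)((\hb^{-1}))[\kl][[q]]$, and allows coefficients in
$H^*_T(pt)$ in $\cA$ and in $f_{-1}$. The localization is still only with
respect to $\CC^\times$, and $1,p_1,\dots,p_k$ remain linearly independent over
$H^*_T(pt)$.

\end{document}
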